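\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\QQ{\mathcal{Q}}
\newcommand\FF{\mathcal{F}}
\newcommand\ee{\mathbf{e}}
\newcommand\ff{\mathbf{f}}
\newcommand\fa{\mathfrak{a}}
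\newcommand\fb{\mathfrak{b}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}

\begin{document}

\title[Hurwitz triplets and systoles]{Hurwitz triplets and the
separation of Galois conjugates by the systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each prime $p\equiv\pm1\pmod 7$ gives rise to three Galois conjugate
Hurwitz surfaces with automorphism group $\PSL_2(\F_p)$.  We prove that
the three always have different systoles, and that the same holds for
the principal congruence covers at conjugate ideals of any norm.  The
proof rests on an exact formula for the systole.  The formula also shows
that a congruence Hurwitz surface of odd level is determined by its
systole, whereas infinitely many pairs of even levels share one.  We
prove that the Bolza twins always have different systoles as well.  For
an arbitrary order in a quaternion algebra defining a Fuchsian group, we
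show that coprime levels of equal norm have different systoles with
finitely many exceptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our main purpose is to show that the shortest closed geodesic tells
Galois conjugate Hurwitz surfaces apart.  Such surfaces have the same
genus and the same automorphism group, and no invariant preserved by
Galois conjugation can distinguish them.  A second purpose, needed for
the first, is to compute the systole of every principal congruence
Hurwitz surface exactly.  Finally, we examine how much of this survives
for other arithmetic Fuchsian groups.

Let $\eta=2\cos\frac{2\pi}{7}$ and $K=\Q(\eta)$.  Each nonzero proper
ideal $I$ of $\Z[\eta]$ defines a principal congruence subgroup of the
$(2,3,7)$ triangle group, and hence a Hurwitz surface $X_I$ of
\emph{level} $I$.  For prime $I$ these are the surfaces of Macbeath
(1969 \cite{Mac}).  A rational prime $p\equiv\pm1\pmod7$ has three prime
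factors in $K$.  The three resulting surfaces form a \emph{Hurwitz
triplet}, and Streit (2000 \cite{St}) showed that they make up a single
Galois orbit of algebraic curves.

Building on Buser and Sarnak (1994 \cite{BS}), Katz, Schaps and Vishne
(2007 \cite{KSV}) proved that
\begin{equation}\label{ksv}
\sys(X_I)\geq\tfrac43\log g(X_I),
\end{equation}
where $g$ denotes the genus.  Makisumi (2013 \cite{Mak}) showed that the
coefficient $\frac43$ cannot be raised.  Estimates of this kind are the
same for all members of a triplet, so they cannot separate them.

The available evidence for separation is numerical.  Vogeler (2003
\cite{Vo}) computed the systoles of Hurwitz surfaces of small genus, and
found three different values for the triplet of genus $14$.  Katz, Katz,
Schein and Vishne (2016 \cite{KKSV}) studied the analogous \emph{Bolza
twins}, which come from the $(3,3,4)$ triangle group and the primes that
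split in $\Q(\sqrt2)$.  For each of seven primes they found two different
candidates for the least trace.  Schein and Shoan \cite{SS} gave a method
for computing upper bounds on the systoles of congruence covers of
triangle groups.  These computations raise the question whether the
systoles of conjugate surfaces are always different.  To our knowledge
it has not been answered for any infinite family.

\begin{theorem}\label{galois}
Let $I$ be an ideal of $\Z[\eta]$, and let $\sigma$ be an automorphism of
$K$ with $\sigma(I)\neq I$.  Then
\[
\sys(X_I)\neq\sys(X_{\sigma(I)}).
\]
In particular, the members of every Hurwitz triplet have three different
systoles.
\end{theorem}

This is proved in Section~\ref{s:conj}.  The starting point is the
following formula, obtained in Section~\ref{s:formula}.  Write
$x_1,x_2,x_3$ for the images of $x\in K$ under the embeddings that send
$\eta$ to $2\cos\frac{2\pi}7$, $2\cos\frac{4\pi}7$, $2\cos\frac{6\pi}7$.

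\begin{theorem}\label{formula}
Let $I$ be a nonzero proper ideal of $\Z[\eta]$.  Among the generators $x$
of the ideal $I^2$ with $0<x_2,x_3<4$, there is a unique one, $x_I$, for
which $|x_1|$ is least.  We have
\[
\sys(X_I)=2\arccosh\tfrac12\,\bigl|2-(x_I)_1\bigr|.
\]
\end{theorem}

It is known from \cite{KSV} that traces in the congruence subgroup are
congruent to $2$ modulo $I^2$.  The point of Theorem~\ref{formula} is that
for the shortest geodesic the difference \emph{generates} $I^2$, so that
the level can be read off from the trace.  A length determines a trace
only up to sign, however, and this ambiguity has real consequences.

\begin{theorem}\label{pell}
Let $I\neq J$ be nonzero proper ideals with $\sys(X_I)=\sys(X_J)$.  Then
$\{I,J\}=\{(2\alpha),(2\beta)\}$ for some $\alpha,\beta\in\Z[\eta]$ with
\[
\alpha^2-\eta\beta^2=1 .
\]
In particular, a surface $X_I$ of odd level shares its systole with no
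other $X_J$.  On the other hand, there are infinitely many pairs $I\neq J$
with $\sys(X_I)=\sys(X_J)$.
\end{theorem}

We prove Theorem~\ref{pell} in Section~\ref{s:pell}.  It already contains
the assertion about triplets.  The case of the Bolza twins is treated in
Section~\ref{s:bolza}.

\begin{theorem}\label{bolza}
For every prime $p\equiv\pm1\pmod8$, the two Bolza twins associated with
$p$ have different systoles.
\end{theorem}

These results use special features of the two number fields.  In
Sections~\ref{s:upper} and~\ref{s:general} we show that the phenomenon is
general, if finitely many exceptions are allowed.

\begin{theorem}\label{general}
Let $K\neq\Q$ be any totally real number field, let $D$ be a quaternion
algebra over $K$ which splits at exactly one real place, and let $\QQ$ be
an order in $D$.  There are only finitely many pairs of coprime ideals
$I,J$ of equal norm for which the principal congruence subgroups
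$\QQ^1(I)$ and $\QQ^1(J)$ have the same systole.
\end{theorem}

The proof uses the Skolem--Mahler--Lech theorem and gives no bound for
the norms of the exceptional ideals.

Theorem~\ref{formula} also determines the best additive constants in
\eqref{ksv} along prime levels; see Section~\ref{s:dist}.

\begin{corollary}\label{limit}
As $\fp$ ranges over the prime ideals of $\Z[\eta]$, the limit points of
$\sys(X_\fp)-\frac43\log g(X_\fp)$ form the interval
$[1.286\ldots,\ 5.261\ldots]$.
\end{corollary}

The numerical data used in the proofs are collected in
Section~\ref{s:table}.  For other recent work on systoles of hyperbolic
surfaces see Benavides \& Murillo \cite{BM}, Cai \cite{Cai}, and Mathieu
\cite{Mat}.

\section{Congruence subgroups and their traces}\label{s:traces}

In this section $K$ is a totally real field of degree $d\geq2$, with ring
of integers $O_K$ and real embeddings $x\mapsto x_j$ for $1\le j\le d$.
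We write $\Norm$ for the norm of an element or of an ideal.  Let $D$ be a
quaternion algebra over $K$ which splits at the first embedding and
ramifies at the others.  Its reduced trace and norm are denoted by $\tr$
and $\Nr$.

For an $O_K$-order $\QQ\subset D$ and a nonzero ideal $I$ of $O_K$, put
\[
\QQ^1(I)=\{\gamma\in\QQ:\ \Nr(\gamma)=1,\ \gamma-1\in I\QQ\}.
\]
The first embedding realizes this group as a cocompact lattice in
$\SL_2(\R)$, and we let $X_I=\HH^2/\QQ^1(I)$.  An element of trace $t$ is
hyperbolic if $|t_1|>2$, and then its translation length is
$2\arccosh(|t_1|/2)$.  The systole of $X_I$, or of $\QQ^1(I)$, is the
least such length.  Thus two hyperbolic elements have the same length if
and only if their traces agree up to sign.

\begin{definition}
An element $x\in O_K$ is \emph{admissible} if $0<x_j<4$ for all $j\geq2$.
\end{definition}

The following observation is the basis of the estimates in \cite{BS} and
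\cite{KSV}.

\begin{lemma}\label{necessary}
If $\gamma\in\QQ^1(I)$ and $\gamma\neq\pm1$, then $2-\tr\gamma$ is an
admissible element of $I^2$.
\end{lemma}

\begin{proof}
We have $2-\tr\gamma=\Nr(\gamma-1)$.  Locally $I$ has a generator $\pi$,
and $\gamma-1=\pi y$ with $y$ integral, so this norm lies in $I^2$.  For
$j\geq2$, the element $\gamma$ maps to a Hamilton quaternion of norm $1$
other than $\pm1$, whose trace lies in $(-2,2)$.
\end{proof}

We will need a converse, which follows from the embedding theory of
quadratic orders.

\begin{lemma}\label{sufficient}
Let $\QQ$ be maximal, and let $x\in I^2$ be admissible.  Suppose that
$x(x-4)$ is not a square in $K_\fq$ for any finite prime $\fq$ at which
$D$ ramifies.  Suppose also that one of the following holds:
\begin{enumerate}
\item the narrow class number of $K$ is $1$;
\item the extension $K(\sqrt{x(x-4)})/K$ ramifies at a finite prime.
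\end{enumerate}
Then $\QQ^1(I)$ contains an element of trace $2-x$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a root of $Y^2-(2-x)Y+1$, and put $L=K(\lambda)$.  The
discriminant $x(x-4)$ is a nonsquare at every place, finite or real, at
which $D$ ramifies.  Hence $L$ is a quadratic field extension which
embeds in $D$; see \cite[Section~7.3]{MR}.

For $c\in I^{-1}$, the element $c(\lambda-1)$ has trace $-cx$ and norm
$c^2x$, so it is integral.  Therefore $I^{-1}(\lambda-1)$ generates an
$O_K$-order $R$ in $L$.

We claim that $R$ embeds in $\QQ$.  In case (1), the image of $R$ in $D$
lies in some maximal order, and all maximal orders of $D$ are conjugate by
Eichler's theorem \cite[Section~6.7]{MR}.  In case (2) we use the theorem
of Chinburg and Friedman \cite[Theorem~3.3]{CF}.  It implies that if $D$
splits at some archimedean place and $L$ embeds in $D$, then an order of
$L$ can fail to embed in a given maximal order only when $L/K$ is
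unramified at all finite primes.

The image $\gamma$ of $\lambda$ has norm $1$ and trace $2-x$, and
$I^{-1}(\gamma-1)\subset\QQ$.  So $\gamma\in\QQ^1(I)$.
\end{proof}

We also recall a property of Salem numbers, together with its standard
proof (cf.~Salem 1963 \cite{Sa}).

\begin{lemma}\label{salem}
Let $t\in O_K$ satisfy $|t_1|>2$ and $|t_j|<2$ for $j\ge2$.  Choose
$\lambda_j\in\mathbb C$ with $\lambda_j+\lambda_j^{-1}=t_j$.  If
$\lambda_1^{n_1}\cdots\lambda_d^{n_d}$ is a root of unity, then
$n_1=\dots=n_d=0$.
\end{lemma}

\begin{proof}
The value $t_1$ occurs only once among the $t_j$, so $t$ generates $K$ and
the $t_j$ are distinct.  Given $j$, take an automorphism of
$\overline\Q$ which sends $t_j$ to $t_1$.  It sends $\lambda_j$ to
$\lambda_1^{\pm1}$, and every other $\lambda_i$ to a number of modulus
$1$.  Applying it to the product and taking absolute values, we obtain
$|\lambda_1|^{\pm n_j}=1$.  Since $|\lambda_1|\ne1$, it follows that
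$n_j=0$.
\end{proof}

\section{The Hurwitz order and its ground ring}\label{s:hurwitz}

Through Section~\ref{s:conj} we take $K=\Q(\eta)$, where
$\eta^3+\eta^2-2\eta-1=0$ and
\[
\eta_1=1.246979\ldots,\qquad \eta_2=-0.445041\ldots,\qquad
\eta_3=-1.801937\ldots
\]
The quaternion algebra $D=(\eta,\eta)$ ramifies at the second and third
real places and nowhere else.  If $\QQ$ is a maximal order of $D$, then
its group of elements of norm $1$, taken modulo $\pm1$, is the $(2,3,7)$
triangle group; see Elkies \cite{El} and \cite{KSV2}.

The ring $O_K=\Z[\eta]$ is a principal ideal domain.  The prime $7$ is
totally ramified, the primes $p\equiv\pm1\pmod7$ split completely, and all
other primes are inert.  In particular $(2)$ is a prime ideal, with
residue field $\F_8$.  An element or an ideal is called \emph{odd} if it
is prime to $2$, and \emph{even} otherwise.  The nonzero ideals of norm
less than $29$ have norm $1$, $7$, $8$, $13$ or $27$.  Among these, only
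the three ideals of norm $13$ are moved by the Galois group.

The unit group of $O_K$ is generated by $-1$, $\eta$ and $\eta+1$; see
Shanks (1974 \cite{Sh}).  Their sign vectors are
\[
(-,-,-),\qquad(+,-,-),\qquad(+,+,-),
\]
and these generate all eight sign vectors.  Hence the narrow class number
is $1$, and every totally positive unit is a square.
Lemmas~\ref{necessary} and~\ref{sufficient} now give the following.

\begin{proposition}\label{traceset}
The traces of the elements of $\QQ^1(I)$ other than $\pm1$ are exactly the
numbers $2-x$, where $x$ is an admissible element of $I^2$.
\end{proposition}

\begin{lemma}\label{units}
The group of units $u$ with $u_2,u_3>0$ is freely generated by $-\eta$ and
$\eta+2$.
\end{lemma}

\begin{proof}
By the list of signs, this group is freely generated by $-\eta$ and
$(\eta+1)^2$.  It remains to note that $(\eta+1)^2=\eta^2(\eta+2)$.
\end{proof}

\begin{lemma}\label{mod4}
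The unit $\eta$ is not a square modulo $4$.
\end{lemma}

\begin{proof}
An odd element $c$ satisfies $c^7\equiv1\pmod2$, and therefore
$c^{14}\equiv1\pmod4$.  So $\eta\equiv c^2\pmod 4$ would imply
$\eta^7\equiv1\pmod4$.  But $\eta^7=-14\eta^2+14\eta+9$.
\end{proof}

\section{An L-shaped fundamental domain}\label{s:tile}

For $x\in O_K$ with $x_2,x_3>0$, we define
\[
z(x)=\Bigl(\log\frac4{x_2},\ \log\frac4{x_3}\Bigr)\in\R^2 ,
\]
and we let $s(x)$ be the sum of the two coordinates of $z(x)$.  Then $x$
is admissible if and only if $z(x)$ lies in the open positive quadrant.
Writing $h(x)=|x_1|$, we have
\begin{equation}\label{height}
h(x)=\frac{|\Norm(x)|}{16}\,e^{s(x)} .
\end{equation}

Put
\[
a=\log\eta_1=0.22072\ldots,\qquad b=\log|\eta_3|=0.58886\ldots,
\]
so that $\log|\eta_2|=-(a+b)$.  We have $\eta_2+2=\eta_1^2$ and
$\eta_3+2=\eta_2^2$.  Consequently, multiplying $x$ by $-\eta$ or by
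$\eta+2$ translates $z(x)$ by
\[
\ee=(a+b,\,-b)\qquad\text{or}\qquad\ff=(-2a,\,2a+2b),
\]
respectively.  These translations increase $s$ by $a$ and by $2b$.  Note
that both coordinates of $\ee+\ff=(b-a,\,2a+b)$ are positive.

Let $\Lambda=\Z\ee+\Z\ff$, and let $\FF$ be the set of points $(z_1,z_2)$
such that
\[
0<z_1\le a+b,\qquad 0<z_2\le 2a+2b,
\]
and at least one of the inequalities $z_1\le b-a$ and $z_2\le 2a+b$ holds.
Numerically, the four bounds are
\[
a+b\approx0.8096,\quad 2a+2b\approx1.6192,\quad
b-a\approx0.3681,\quad 2a+b\approx1.0303.
\]
Tiles of this shape are familiar from the theory of double loop networks;
see Wong \& Coppersmith (1974 \cite{WC}).

\begin{lemma}\label{tile}
Every coset of $\Lambda$ contains exactly one point $z\in\FF$.  If
$z+i\ee+j\ff$ lies in the open positive quadrant, where $i,j\in\Z$, then
$i,j\geq0$.
\end{lemma}

\begin{proof}
Among the points of the coset in the open quadrant, choose one, $z$, with
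the least sum of coordinates.  None of $z-\ee$, $z-\ff$, $z-\ee-\ff$ lies
in the quadrant, and this says precisely that $z\in\FF$.

Now let $z\in\FF$, and suppose that $\min(i,j)<0$.  There are three cases.
\begin{enumerate}
\item If $i<j$, then the first coordinate of $i\ee+j\ff$ is at most
$-(a+b)$.  This is clear for $j>0$.  For $j\le0$ it follows on writing the
vector as $j(\ee+\ff)+(i-j)\ee$.
\item If $j<i$, then in the same way the second coordinate is at most
$-(2a+2b)$.
\item If $i=j$, then $z+i\ee+j\ff$ is coordinatewise at most $z-\ee-\ff$.
\end{enumerate}
In each case $z+i\ee+j\ff$ has a nonpositive coordinate.  This proves the
second assertion.  Uniqueness follows by applying it to two points of
$\FF$ in both orders.
\end{proof}

\begin{corollary}\label{best}
Every nonzero ideal of $O_K$ has exactly one generator $x$ with
$x_2,x_3>0$ and $z(x)\in\FF$.  Any other admissible generator $x'$
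satisfies $h(x')\geq\eta_1h(x)$.
\end{corollary}

\begin{proof}
The ideal has a totally positive generator.  By Lemma~\ref{units}, the map
$z$ takes the generators with $x_2,x_3>0$ bijectively onto a coset of
$\Lambda$.  By Lemma~\ref{tile} we have $s(x')\geq s(x)+a$, and we conclude
by \eqref{height}.
\end{proof}

For the ideal $I^2$, this generator is the element $x_I$ of
Theorem~\ref{formula}.  On each of the two arms of $\FF$, the sum of the
coordinates is largest at the outer corner.  At the corners $(a+b,\,2a+b)$
and $(b-a,\,2a+2b)$, the exponential of this sum equals, respectively,
\begin{equation}\label{corners}
e^{3a+2b}=6.2958\ldots\qquad\text{and}\qquad e^{a+3b}=7.2958\ldots
\end{equation}

\section{The systole of a congruence Hurwitz surface}\label{s:formula}

We next compare $x_I$ with the admissible elements of $I^2$ that are not
generators.  Their norm is at least $7\Norm(I)^2$.  The second number in
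\eqref{corners} is slightly larger than $7$, so the corresponding corner
of $\FF$ needs separate attention.

\begin{proposition}\label{nongen}
If $x\in I^2$ is admissible and does not generate $I^2$, then
\[
h(x)>h(x_I)+\frac{0.7}{16}\Norm(I)^2 .
\]
\end{proposition}

\begin{proof}
Let $m=|\Norm(x)|/\Norm(I)^2$, so that $m=7$ or $m\geq8$.  By
\eqref{height}, we must show that
\[
m\,e^{s(x)}>e^{s(x_I)}+0.7 .
\]
Since $s(x)>0$, this follows from \eqref{corners} if $m\geq8$, and also if
$m=7$ and $s(x_I)\leq3a+2b$.

Suppose that $m=7$ and $s(x_I)>3a+2b$, and write $z(x_I)=(z_1,z_2)$.  Then
$z_2>2a+b$, so $z_1\le b-a$.  It follows that $z_1>a$ and $z_2>4a+b$.  In
decimals,
\[
0.22<z_1<0.37,\qquad 1.47<z_2<1.62 .
\]
The unique ideal of norm $7$ is generated by $\kappa=\eta^2+\eta+1$, for
which $\kappa_2=0.7530\ldots$ and $\kappa_3=2.4450\ldots$.  Therefore
\[
z(\kappa x_I)=z(x_I)+(0.283\ldots,\,-0.894\ldots)
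\in(0.50,0.66)\times(0.57,0.73)\subset\FF .
\]
The element $x$ is an admissible generator of $\kappa I^2$.  By
Corollary~\ref{best}, we have $s(x)\geq s(\kappa x_I)>1.07$.  Hence
$7e^{s(x)}>20$, which is more than is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
The first assertion is Corollary~\ref{best}.  By that corollary and
Proposition~\ref{nongen}, the element $x_I$ minimizes $h$ over all
admissible elements of $I^2$.  For the five levels of norm at most $13$,
the elements $x_I$ are listed in Table~\ref{values}.  For all other levels
we have $\Norm(I)\geq27$, and so $h(x_I)>27^2/16>45$.

In particular $h(x_I)>9$ in every case.  By Proposition~\ref{traceset},
all elements of $\QQ^1(I)$ other than $\pm1$ are hyperbolic.  It remains
to prove that
\begin{equation}\label{goal}
|2-x_1|\geq|2-(x_I)_1|
\end{equation}
for every admissible $x\in I^2$ with $x\ne x_I$.

If $\Norm(I)=7$, then $(x_I)_1$ is positive.  So
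$|2-x_1|\geq h(x)-2\geq h(x_I)-2$, which is \eqref{goal}.

For the other levels we show that $h(x)\geq h(x_I)+4$, which also implies
\eqref{goal}.  Suppose first that $\Norm(I)\geq13$, so that $h(x_I)>21$.
If $x$ generates $I^2$, then
\[
h(x)-h(x_I)\geq(\eta_1-1)h(x_I)>5 .
\]
If it does not, then $h(x)-h(x_I)>0.7\cdot13^2/16>7$.

Finally let $I=(2)$, so that $x_I=-4\eta(\eta+2)$.  Since
$(\eta-1)\eta(\eta+2)=1$, we have $(\eta_1-1)h(x_I)=4$, and this settles
the case of generators.  Any other $x$ has $h(x)>7\cdot8^2/16=28$, while
$h(x_I)<17$.
\end{proof}

\section{Levels with a common systole}\label{s:pell}

\begin{proposition}\label{equal}
Let $I\neq J$ be nonzero proper ideals.  Then $\sys(X_I)=\sys(X_J)$ if and
only if $x_I+x_J=4$.  In that case, after interchanging $I$ and $J$ if
necessary,
\[
x_I=4\alpha^2,\qquad x_J=-4\eta\beta^2,\qquad\alpha^2-\eta\beta^2=1
\]
for some $\alpha,\beta\in O_K$.
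\end{proposition}

\begin{proof}
By Theorem~\ref{formula}, the systoles are equal if and only if
$2-x_I=\pm(2-x_J)$.  The plus sign is excluded, since $x_I$ and $x_J$
generate different ideals.  This proves the first assertion.

Suppose that $x_I+x_J=4$.  Since $h(x_I)$ and $h(x_J)$ exceed $4$, the two
elements have opposite signs at the first embedding.  We may assume that
$(x_I)_1>0$.  Then $x_I$ and $x_J/(-\eta)$ are totally positive generators
of $I^2$ and $J^2$.  Totally positive units are squares, so
\[
x_I=A^2,\qquad x_J=-\eta B^2,\qquad A^2-\eta B^2=4
\]
for some $A,B\in O_K$.  If $B$ were odd, then $\eta$ would be a square
modulo $4$, contrary to Lemma~\ref{mod4}.  So $B$ is even, and then so is
$A$.  We take $\alpha=A/2$ and $\beta=B/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pell}]
The first two assertions follow from Proposition~\ref{equal}.  We
construct infinitely many pairs with a common systole.

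The field $K(\sqrt\eta)$ has two real and two complex places.  So the unit
group of $O_K[\sqrt\eta]$ has rank $3$, while that of $O_K$ has rank $2$.
Hence there is a unit $\varepsilon$ of infinite order and relative norm
$1$.  Write $\varepsilon^n=\alpha_n+\beta_n\sqrt\eta$, so that
$\alpha_n^2-\eta\beta_n^2=1$.

For $j=2,3$, the conjugates of $\varepsilon$ above the $j$th embedding
have the form $e^{\pm i\theta_j}$, and $(\alpha_n)_j=\cos n\theta_j$.  We
apply Lemma~\ref{salem} to $t=\varepsilon+\varepsilon^{-1}$.  By
Kronecker's theorem, the points $(n\theta_2,n\theta_3)$ with $n\geq1$ are
dense in $(\R/2\pi\Z)^2$.  So there is a sequence of integers $n\to\infty$
along which $\cos^2n\theta_2$ and $\cos^2n\theta_3$ both tend to
$\frac12$.

Along this sequence, both $z(4\alpha_n^2)$ and
$z(-4\eta\beta_n^2)=z(4-4\alpha_n^2)$ tend to $(\log2,\log2)$.  This is an
interior point of $\FF$.  Thus for large $n$ in the sequence, the ideals
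$I=(2\alpha_n)$ and $J=(2\beta_n)$ satisfy $x_I=4\alpha_n^2$ and
$x_J=4-4\alpha_n^2$.  Moreover $|\Norm(\alpha_n)|\to\infty$, and
$\alpha_n$ is prime to $\beta_n$.  So $I\neq J$, and we obtain infinitely
many different pairs.  By Proposition~\ref{equal}, the two systoles in
each pair are equal.
\end{proof}

\section{Conjugate levels}\label{s:conj}

To prove Theorem~\ref{galois}, we must show that no pair in
Proposition~\ref{equal} consists of conjugate ideals.  We will see that
such a pair would produce one of the ``simplest cubic'' polynomials of
Shanks \cite{Sh},
\[
f_m(Y)=Y^3-mY^2-(m+3)Y-1 ,\qquad m\in\Z .
\]
The coincidences among the fields which they define are known, by work of
Ennola, Okazaki and Hoshi.  We need only the following case.

\begin{theorem}[see Hoshi 2011 \cite{Ho}]\label{hoshi}
If $m\geq-1$ and a root of $f_m$ generates $\Q(\cos\frac{2\pi}7)$, then
$m\in\{-1,5,12,1259\}$.
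\end{theorem}

\begin{lemma}\label{thirteen}
Let $\sigma$ be a nontrivial automorphism of $K$.  Suppose that
$\alpha^2-\eta\beta^2=1$ and that $(\beta)=(\sigma\alpha)\neq(\alpha)$.
Then $|\Norm(\alpha)|=13$.
\end{lemma}

\begin{proof}
Put $y=\alpha^2$.  It is totally positive, and $y-1=\eta\beta^2$ has signs
$(+,-,-)$.  The elements $y-1$ and $\sigma(y)$ generate the same ideal.
Hence
\begin{equation}\label{twist}
y=1+w\,\sigma(y)
\end{equation}
for a unit $w$ with signs $(+,-,-)$.  In particular $\Norm(w)=1$ and
$w\notin\Q$.  Substituting \eqref{twist} into itself twice gives
\[
y=1+w+w\,\sigma(w)+\Norm(w)\,y .
\]
Therefore
\[
\sigma(w)=-1-\frac1w,\qquad\sigma^2(w)=-\frac1{1+w}.
\]
It follows that $w$ is a root of $f_m$, where $m$ is the trace
\begin{equation}\label{trace}
m=w_1-1-\frac1{w_1}-\frac1{1+w_1}.
\end{equation}

Let $\{j,k\}=\{2,3\}$ be such that $\sigma(x)_1=x_j$ and $\sigma(x)_j=x_k$
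for all $x\in K$.  Then $w_j=-1-1/w_1<-1$.  Reading \eqref{twist} at the
first and at the $j$th embedding, we find
\[
y_1=1+w_1y_j,\qquad y_k=\frac{1-y_j}{|w_j|}<1-y_j .
\]
Since $0<y_j<1$, we obtain
\begin{equation}\label{normbound}
\Norm(\alpha)^2=y_1y_jy_k<(1+w_1y_j)\,y_j(1-y_j)\le\frac14+\frac4{27}\,w_1 .
\end{equation}

The ideal $(\alpha)$ is moved by $\sigma$, so its norm is $13$ or at least
$29$.  Then \eqref{normbound} gives $w_1>1100$, and \eqref{trace} gives
$m>w_1-2>1000$.  By Theorem~\ref{hoshi} we have $m=1259$, and so
$w_1<1261$.  Now \eqref{normbound} yields $\Norm(\alpha)^2<188$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
Suppose that $\sigma(I)\neq I$ and that the two systoles are equal.  We
apply Proposition~\ref{equal}, replacing the pair $(I,\sigma)$ by
$(\sigma(I),\sigma^{-1})$ if necessary.  Then $I=(2\alpha)$ and
$\sigma(I)=(2\beta)$ with $\alpha^2-\eta\beta^2=1$.  By
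Lemma~\ref{thirteen}, both $I$ and $\sigma(I)$ have the form $2\fp$, where
$\fp$ is a prime above $13$.

For the three levels of this form, Table~\ref{values} gives
\[
(x_{2\fp})_1\approx-1733.18,\qquad1839.15,\qquad2399.35 .
\]
No two of these numbers add up to $4$.  This contradicts
Proposition~\ref{equal}.
\end{proof}

\begin{remark}
Theorem~\ref{hoshi} is needed only for levels that are divisible by $2$
but not by $4$.  Indeed, $\alpha$ and $\beta$ are coprime, so if they
generate conjugate ideals then both are odd.
\end{remark}

\section{The Bolza twins}\label{s:bolza}

In this section $K=\Q(\sqrt2)$, with $(\sqrt2)_1>0$.  This field has narrow
class number $1$.  We take $D=(-3,\sqrt2)$ and a maximal order
$\QQ\subset D$.  By \cite{KKSV}, the algebra $D$ ramifies exactly at the
second real place and at the prime $(\sqrt2)$.  If $p\equiv\pm1\pmod8$,
then $(p)=\fp\fp'$, and the Bolza twins are the surfaces $X_\fp$ and
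$X_{\fp'}$.

\begin{lemma}\label{bolzabound}
The group $\QQ^1(\fp)$ contains a hyperbolic element whose trace $t$
satisfies $|t_1|\le\frac14(1+\sqrt2)p^2+2$.
\end{lemma}

\begin{proof}
The unit $u=-1-\sqrt2$ has $u_2=\sqrt2-1$.  So $\fp^2$ has a generator $x$
with $4(\sqrt2-1)\le x_2<4$.  Then
\[
4<\tfrac14p^2<|x_1|\le\tfrac14(1+\sqrt2)p^2 .
\]
If $x(x-4)$ were a square in the completion at $(\sqrt2)$, then the
polynomial $Y^2+Y+x^{-1}$ would have a root there.  But $x$ is a unit at
this prime, and $Y^2+Y+1$ has no root in $\F_2$.  So
Lemma~\ref{sufficient} provides an element of trace $2-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bolza}]
Suppose that the systoles are equal, and let $t$ be the trace of a
shortest hyperbolic element of $\QQ^1(\fp)$.  Then $2-t\in\fp^2$, and one
of $2\pm t$ lies in $\fp'^2$.  Since $|t_2|<2$ and $p\geq7$,
Lemma~\ref{bolzabound} gives
\[
|\Norm(2-t)|+|\Norm(2+t)|\le4(|t_1|+2)\le(1+\sqrt2)p^2+16<3p^2 .
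\]
In particular $2-t\notin\fp^2\fp'^2$, and hence $2+t\in\fp'^2$.  Both norms
are then nonzero multiples of $p^2$, so both are equal to $\pm p^2$.  Their
signs are opposite, because $|t_1|>2>|t_2|$.  Thus
\[
0=\Norm(2-t)+\Norm(2+t)=8+2\Norm(t).
\]
So $\Norm(t)$ is even, and $\sqrt2$ divides $t$.  But then $\Norm(2-t)$ is
even, a contradiction.
\end{proof}

\section{An upper bound for the systole}\label{s:upper}

We return to the general setting of Section~\ref{s:traces}.  Upper bounds
for the systoles of congruence subgroups go back to Makisumi \cite{Mak}.
We need one with a bounded additive error, valid for all ideals, and we
include a proof.  We regard $K$ as a subset of $\R^d$, and by a \emph{box}
we mean a product of open intervals.

\begin{lemma}\label{box}
There is a constant $C_K$ such that, for every nonzero ideal $\fb$, every
box of volume at least $C_K\Norm(\fb)$ meets each coset of $\fb$ in $O_K$.
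\end{lemma}

\begin{proof}
Write $\fb=c\fb_0$, where $\fb_0$ belongs to a fixed set of representatives
of the ideal classes.  For any unit $u$, multiplication by $u/c$ takes
$\fb$ to $\fb_0$.  It takes a box of volume $V$ to a box of volume
$V\Norm(\fb_0)/\Norm(\fb)$.  By Dirichlet's unit theorem, we can choose $u$
so that the ratios of the sides of the new box are bounded in terms of
$K$.  If $V/\Norm(\fb)$ is large, all these sides are long.  The new box
then contains a translate of a fundamental parallelepiped for $\fb_0$.
\end{proof}

\begin{proposition}\label{upper}
For every order $\QQ$ there is a constant $C$ such that each group
$\QQ^1(I)$ contains a hyperbolic element whose trace $t$ satisfies
$|t_1|\le C\Norm(I)^2$.
\end{proposition}

\begin{proof}
Choose a maximal order $\QQ'\supset\QQ$ and an integer $M\geq1$ with
$M\QQ'\subset\QQ$.  Then $\QQ'^1(MI)\subset\QQ^1(I)$.  So we may assume
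that $\QQ$ is maximal.

Fix a nonempty finite set $S$ of primes which contains all the finite
primes at which $D$ ramifies.  Put
\[
\fa=4I^2\prod_{\fq\in S}\fq,\qquad\fb=\fa\prod_{\fq\in S}\fq .
\]
By the Chinese remainder theorem, there is a coset of $\fb$ in $\fa$ all of
whose elements $x$ satisfy $v_\fq(x)=v_\fq(\fa)$ for every $\fq\in S$.  By
Lemma~\ref{box}, this coset contains an admissible element $x$ with
$4<x_1<4+C_K\Norm(\fb)$.

For $\fq\in S$, the valuation $v_\fq(x)$ is odd and exceeds $v_\fq(4)$.
Therefore
\[
v_\fq\bigl(x(x-4)\bigr)=v_\fq(x)+v_\fq(4)
\]
is odd.  Hence $x(x-4)$ is not a square in $K_\fq$, and
$K(\sqrt{x(x-4)})/K$ ramifies at $\fq$.  By Lemma~\ref{sufficient}, the
number $t=2-x$ is the trace of an element of $\QQ^1(I)$.  This element is
hyperbolic, since $t_1<-2$.  Finally, $\Norm(\fb)$ is a fixed multiple of
$\Norm(I)^2$.
\end{proof}

\section{Twins in an arbitrary arithmetic group}\label{s:general}

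We use the Skolem--Mahler--Lech theorem (Lech 1953 \cite{Le}) in the
following form.  Let $\rho_1,\dots,\rho_r$ and $c_1,\dots,c_r$ be nonzero
complex numbers, where $r\geq1$, and suppose that no ratio $\rho_i/\rho_j$
with $i\neq j$ is a root of unity.  Then $\sum_i c_i\rho_i^n$ vanishes for
only finitely many positive integers $n$.

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that there is an infinite sequence of distinct pairs $I,J$ of
coprime ideals, with equal norms $N$ and equal systoles.  Then
$N\to\infty$.  We will pass to subsequences without further comment.

Let $t$ be the trace of a shortest hyperbolic element of $\QQ^1(I)$.  By
Proposition~\ref{upper} and Lemma~\ref{necessary},
\begin{equation}\label{normsmall}
0<|\Norm(2\pm t)|\le4^{d-1}(CN^2+2).
\end{equation}
We have $2-t\in I^2$, and one of $2\pm t$ lies in $J^2$.  If $2-t\in J^2$,
then $N^4$ divides $\Norm(2-t)$.  For large $N$ this contradicts
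\eqref{normsmall}.  Hence
\[
(2-t)=I^2\fa,\qquad(2+t)=J^2\fb,
\]
where $\fa$ and $\fb$ are integral ideals of bounded norm.  We may assume
that $\fa$ and $\fb$ are fixed, and that the traces $t$ are distinct.
Since $I$ and $J$ have the same norm, we may also assume that
\begin{equation}\label{ratio}
\Norm(2-t)=c\,\Norm(2+t)
\end{equation}
with a fixed rational number $c\neq0$.

The ideal $(t^2-4)$ is $\fa\fb$ times a square.  So the quadratic extension
$L=K(\sqrt{t^2-4})$ is unramified at the finite primes not dividing
$2\fa\fb$.  By Hermite's theorem there are finitely many such extensions,
and we may assume that $L$ is fixed.

The field $L$ has two real and $d-1$ complex places.  Its unit group has
rank $d$, while that of $K$ has rank $d-1$.  So its units of relative norm
$1$ are the elements $\pm\varepsilon^n$, for a single unit $\varepsilon$ of
infinite order.  The roots of $Y^2-tY+1$ are such units.  Thus
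\[
t=\delta(\varepsilon^n+\varepsilon^{-n})
\]
with a fixed sign $\delta$ and with infinitely many values of $n>0$.

Let $\varepsilon_j$ be a conjugate of $\varepsilon$ above the $j$th
embedding of $K$.  Equation~\eqref{ratio} says that
$P(\varepsilon_1^n,\dots,\varepsilon_d^n)=0$, where $P$ is the Laurent
polynomial
\[
P(Y_1,\dots,Y_d)=\prod_{j=1}^d\bigl(2-\delta Y_j-\delta Y_j^{-1}\bigr)
-c\prod_{j=1}^d\bigl(2+\delta Y_j+\delta Y_j^{-1}\bigr).
\]
It is not the zero polynomial, since $P(\delta,\dots,\delta)=-4^dc$.
Expanding, we can write $P(\varepsilon_1^n,\dots,\varepsilon_d^n)$ as
$\sum_i c_i\rho_i^n$, where the $\rho_i$ are distinct monomials in
$\varepsilon_1,\dots,\varepsilon_d$.  By Lemma~\ref{salem}, applied to
$\varepsilon+\varepsilon^{-1}$, no ratio of two of them is a root of unity.
So this sum has only finitely many zeros, a contradiction.
\end{proof}

\begin{remark}
The hypothesis of equal norms cannot be dropped.  Let $\QQ$ be a maximal
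order in the algebra of Section~\ref{s:hurwitz}, and take the pairs
$I=(2\alpha_n)$, $J=(2\beta_n)$ of Section~\ref{s:pell}.  The order
$\QQ_0=O_K+2\QQ$ satisfies $\QQ_0^1(\fa)\supset\QQ^1(2\fa)$ for every
$\fa$.  Conversely, if $\fa$ is odd and $\gamma\in\QQ_0^1(\fa)$, then
$\gamma$ is congruent modulo $2\QQ$ to a scalar whose square is $1$ in
$\F_8$, so $\gamma\in\QQ^1(2\fa)$.  If $\fa$ is even, we still have
$\QQ_0^1(\fa)\subset\QQ^1(\fa)$, but equality with $\QQ^1(2\fa)$ may fail.
Thus every pair in which $\alpha_n$ and $\beta_n$ are both odd gives
coprime levels of $\QQ_0$ with a common systole.  We do not pursue the
question of how often this happens, and use the remark only to indicate
why the proof has to appeal to \eqref{ratio}.
\end{remark}

\section{The distribution of systoles}\label{s:dist}

We return to $K=\Q(\eta)$.  Put
\[
c_0=\tfrac43\log168-2\log16=1.2867\ldots
\]

\begin{theorem}\label{dist}
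As $\fp$ ranges over the prime ideals, ordered by norm, we have
\[
\sys(X_\fp)=\tfrac43\log g(X_\fp)+c_0+2s(x_\fp)+o(1),
\]
and the points $z(x_\fp)$ are equidistributed in $\FF$ with respect to
area.
\end{theorem}

\begin{proof}
Let $N=\Norm(\fp)$ be odd.  The covering group of $X_\fp$ over the
$(2,3,7)$ orbifold is $\PSL_2(\F_N)$, so
\[
g(X_\fp)-1=\frac{N(N^2-1)}{168}.
\]
By Theorem~\ref{formula} and \eqref{height},
\[
\sys(X_\fp)=2\log h(x_\fp)+o(1)=4\log N-2\log16+2s(x_\fp)+o(1).
\]
This gives the first assertion.

If $\fp=(\pi)$, then
\[
z(x_\fp)\equiv(\log4,\log4)-2\bigl(\log|\pi_2|,\log|\pi_3|\bigr)
\pmod\Lambda .
\]
Hence a nontrivial character of $\R^2/\Lambda$, evaluated at $z(x_\fp)$,
is a constant multiple of an unramified Hecke character
\[
(\pi)\mapsto|\pi_2|^{i\tau_2}|\pi_3|^{i\tau_3},\qquad
(\tau_2,\tau_3)\neq(0,0).
\]
This character is not of the form $\Norm^{i\tau}$, because its exponent at
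the first place is zero.  By Hecke's prime number theorem (see Lang
\cite[Chapter~XV]{La}), its mean value over the prime ideals is zero.  By
Weyl's criterion, the points $z(x_\fp)$ are equidistributed in
$\R^2/\Lambda$.  It remains to recall from Lemma~\ref{tile} that $\FF$ is a
fundamental domain.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
On the closure of $\FF$, the sum of the coordinates takes exactly the
values in $[0,a+3b]$.  By Theorem~\ref{dist}, the limit points form the
interval $[c_0,\ c_0+2a+6b]$.
\end{proof}

\section{Summary of values}\label{s:table}

Each line of Table~\ref{values} describes a level $I=(\pi)$.  It gives the
exponents $i,j$ for which
\[
x_I=\pi^2(-\eta)^i(\eta+2)^j .
\]
To verify a line, one computes $z(\pi^2)+i\ee+j\ff$ and checks that this
point lies in $\FF$.  For $I=(2)$ the point is exactly $\ee+\ff$, which
belongs to $\FF$ by definition.  All the other points are interior.

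Only the last column depends on Theorem~\ref{formula}.  The first five
lines were used in its proof, and the last three in the proof of
Theorem~\ref{galois}.  The first five systoles are those of the Klein
quartic, the Macbeath surface and the triplet of genus $14$.  Up to
rounding, they agree with the values of Vogeler quoted in
\cite[Table~7.1]{KSV}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|c|c|r|r|}\hline
$\pi$ & $\Norm(I)$ & $(i,j)$ & $z(x_I)$ & $(x_I)_1$ & $\sys(X_I)$\\
\hline\hline
$2-\eta$ & $7$ & $(2,2)$ & $(0.334,\,0.776)$ & $9.30$ & $3.936$\\ \hline
$2$ & $8$ & $(1,1)$ & $(0.368,\,1.030)$ & $-16.20$ & $5.796$\\ \hline
$2\eta-3$ & $13$ & $(4,3)$ & $(0.583,\,0.113)$ & $21.20$ & $5.904$\\
$\eta+3$ & $13$ & $(1,0)$ & $(0.320,\,0.436)$ & $-22.49$ & $6.393$\\
$2\eta-1$ & $13$ & $(1,2)$ & $(0.040,\,0.982)$ & $-29.34$ & $6.888$\\ \hline
$3$ & $27$ & $(3,2)$ & $(0.735,\,0.661)$ & $-183.98$ & $10.451$\\ \hline
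$\eta^2-5$ & $29$ & $(3,1)$ & $(0.236,\,0.116)$ & $-74.72$ & $8.680$\\
$\eta-3$ & $29$ & $(3,3)$ & $(0.017,\,1.339)$ & $-203.98$ & $10.656$\\
$\eta^2+\eta+2$ & $29$ & $(1,2)$ & $(0.190,\,1.562)$ & $-303.15$ & $11.442$\\
\hline
$2(2\eta-3)$ & $104$ & $(7,5)$ & $(0.743,\,0.199)$ & $-1733.18$ & $14.918$\\
$2(\eta+3)$ & $104$ & $(4,2)$ & $(0.479,\,0.521)$ & $1839.15$ & $15.032$\\
$2(2\eta-1)$ & $104$ & $(4,4)$ & $(0.199,\,1.067)$ & $2399.35$ & $15.564$\\
\hline
\end{tabular}
\medskip
\caption{Systoles of some congruence Hurwitz surfaces}\label{values}
\end{table}

\section*{Note on Section~\ref{s:general}}

The first sentence of the remark that closes Section~\ref{s:general}
should be read as an expectation only.  We have not proved that
$\alpha_n$ and $\beta_n$ are both odd for infinitely many of the pairs, so
we do not claim that the hypothesis of equal norms is necessary.  No other
statement in the paper depends on that remark.

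\end{document}
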